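\documentclass[preprint,5p,twocolumn]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact pair production rates in a QED flux tube with a sharp edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive fermion pair production rates, to all orders in the field strength, for a long electric pulse restricted to a tube with a sharp edge. The magnetic field required by Faraday's law is kept, and no boundary condition is imposed by hand. For any smooth bounded cross-section the interior particles obey the Schwinger law, with the Dirichlet eigenvalues in place of $p_T^2$. Further particles are bound to a flat edge with probability $\frac12\erfc(m_\perp\sqrt{\pi/eE})$. Together these give the surface term of the rate in closed form, and it is negative for every mass and field strength. For massless fermions in a cylinder we obtain the complete rate at every radius. It is always below the homogeneous value, and fewer than half of the particles are bound to the edge.
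\end{abstract}

\maketitle

\section{Introduction}

The decay of the vacuum in a strong electric field is one of the main goals of high-intensity laser physics, see Ref.~\cite{Review}. A constant homogeneous field creates
\begin{equation}
\Gamma_0=\frac{(eE)^2}{4\pi^3}\,e^{-\pi m^2/eE}
\label{G0}
\end{equation}
pairs per unit time and volume \cite{Schwinger,Nikishov}. The same formula underlies the string models of hadron production in heavy-ion collisions \cite{CNN,Taya}. The radius of a color flux tube is comparable to $(eE)^{-1/2}$, so corrections from its edge are of order one.

Transverse size was first included by enclosing a homogeneous field in an MIT bag \cite{Schonfeld,PavelBrink,Wong}. The Dirac equation then separates, and the wall only quantizes the transverse mass. More recently, a boundary term was calculated for scalars in an instantaneous homogeneous pulse normal to a Dirichlet wall \cite{Boundary}. In these models the wall is an additional ingredient.

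A field that itself ends in the transverse direction was studied by Ber\'enyi, Varr\'o, Skokov and L\'evai \cite{BVSL}. They solved the Dirac-Heisenberg-Wigner equations numerically, with the magnetic field set to zero. Their yield consists of the homogeneous volume term and a large positive surface term that grows with the pulse width. However, Faraday's law forces a magnetic field at the edge. Kohlf\"urst and Alkofer showed numerically, for a Gaussian profile, that omitting it can strongly overestimate the yield \cite{KA}, see also Ref.~\cite{Kohlfurst}. With the magnetic field included the Dirac equation does not separate. To our knowledge the surface term has not been calculated in this case.

A closely related problem appears when a Chern insulator is swept through its topological transition. Ul\v{c}akar, Mravlje and Rejec computed the occupation of the edge states numerically and fitted it with a rescaled two-level model. They left the multilevel derivation open \cite{UMR}.

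In this paper we treat the sharp edge analytically in the limit of a long pulse. Section 2 reduces the problem to a Landau-Zener sweep with infinitely many levels. Section 3 gives the exact interior spectrum for a general cross-section. The edge spectrum and the total rate are derived for the flux plane of Ref.~\cite{BVSL} in Section 4 and for the cylinder in Section 5. Section 6 contains the conclusions and their range of validity.

\section{The Dirac equation in the flux tube}

We set $\hbar=c=1$. Let $\Omega$ be the cross-section in the $(x,y)$ plane and $\chi_\Omega$ its characteristic function. The external field is
\begin{equation}
eE_z=F(t)\,\chi_\Omega\;,\qquad F(t)=F_0\cosh^{-2}(t/\tau)\;.
\end{equation}
For a strip of width $2R$ this is the field of Ref.~\cite{BVSL} with vanishing edge thickness. It follows from the potential
\begin{equation}
eA_z=-\mathcal A(t)\chi_\Omega\;,\qquad \mathcal A=F_0\tau\,[1+\tanh(t/\tau)]\;.
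\end{equation}
This potential also contains the induced magnetic field, a sheet on $\partial\Omega$ with flux $\mathcal A/e$ per unit length of the tube.

The canonical momentum $k$ along $z$ is conserved. The kinetic momentum equals $q(t)=k+\mathcal A(t)$ inside the tube and $k$ outside. We write $\psi=(a,b)$, where the two-spinors $a$ and $b$ have $\alpha_z=+1$ and $-1$. Inside the tube the Hamiltonian is
\begin{equation}
H=H_0+q\,\alpha_z\;,\qquad H_0=\begin{pmatrix}0&G^\dagger\\ G&0\end{pmatrix},
\label{H}
\end{equation}
with
\begin{equation}
G=m+\vec\sigma\cdot\vec\nabla\;,\qquad G^\dagger=m-\vec\sigma\cdot\vec\nabla\;.
\end{equation}
The gradient is two-dimensional, and $GG^\dagger=G^\dagger G=m^2-\Delta$.

For $-2F_0\tau<k<0$ the momentum $q$ passes through zero once, at a time $t_k$. The field at that moment is
\begin{equation}
F_k=F(t_k)=\frac{|k|}{\tau}\left(2-\frac{|k|}{F_0\tau}\right).
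\end{equation}
We let $\tau\to\infty$ at fixed $k/\tau$, $F_0$, $m$ and $\Omega$. In any fixed window $|t-t_k|<t_0$ we then have $q\to F_k(t-t_k)$, while $k\to-\infty$.

In this limit a state of finite energy decays outside the tube as $e^{-|k|\ell}$, where $\ell$ is the distance along the outward normal $\hat N$. The terms of order $k$ in the Dirac equation cancel only if $i\alpha_N\psi=\alpha_z\psi$. By continuity,
\begin{equation}
b=\sigma_N\,a\quad\text{on }\partial\Omega\;,\qquad \sigma_N=\vec\sigma\cdot\hat N\;.
\label{bc}
\end{equation}
The induced magnetic sheet thus acts as a wall. Eq.~(\ref{bc}) is the infinite-mass condition of Ref.~\cite{BM}, with $k$ in the role of the mass. Unlike the MIT condition it mixes $a$ and $b$, so the longitudinal and transverse motions stay coupled.

An integration by parts with Eq.~(\ref{bc}) gives $2\,\mathrm{Re}\langle\alpha_z\psi,H_0\psi\rangle=-\oint|\psi|^2$. The operator $\Lambda=H^2-q^2$, which is the squared transverse mass, therefore has the quadratic form
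\begin{equation}
\langle\psi,\Lambda\psi\rangle=\|H_0\psi\|^2-q\oint_{\partial\Omega}|\psi|^2\;.
\label{form}
\end{equation}
For $q<0$ the wall is repulsive and all energies satisfy $|\omega|\ge|q|$. For large positive $q$ it binds edge states of the Jackiw-Rebbi type \cite{JR}, whose energies stay finite as $q\to\infty$.

Outside the window the evolution is adiabatic. At leading adiabatic order the number of pairs created there is controlled by
\begin{equation}
\sum_{+,-}\frac{|\langle+|\dot H|-\rangle|^2}{(\omega_+-\omega_-)^4}\;,\qquad \dot H=F\alpha_z\chi_\Omega\;.
\end{equation}
Unless both states are edge states, the energy difference is at least of order $\bar q=\min(|q|,|k|)$. The sum is then at most of order $F^2|\Omega|\int d^2p\,(\bar q^2+p^2)^{-2}\sim F^2|\Omega|/\bar q^2$, which vanishes when $t_0\to\infty$. The convergence of this integral also shows that very high transverse momenta are irrelevant inside the window.

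Transitions between two edge states are negligible at late times in both geometries for which we compute the total rate. In the plane, the two edge states with the same conserved quantum numbers sit on opposite walls and have an exponentially small overlap. In the massless cylinder there is only one such state. Finally, the modes for which $q$ never vanishes remain adiabatic, apart from a range of $k$ of length $o(\tau)$.

Let $\mathcal N(F)$ be the number of pairs created by Eqs.~(\ref{H}) and (\ref{bc}) with $q=Ft$, $-\infty<t<\infty$. Per unit length of the tube, the longitudinal spectrum is $\mathcal N(F_k)/2\pi$. Since $|dk|=F\,dt_k$, the yield is
\begin{equation}
\int dt\;\Gamma(F(t))+o(\tau)\;,\qquad \Gamma=\frac{F}{2\pi}\,\mathcal N(F)\;.
\label{yield}
\end{equation}
This is the same long-pulse limit that gives Eq.~(\ref{G0}) in a homogeneous field. From now on $F$ is a constant and
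\begin{equation}
s=\pi/F\;.
\end{equation}

\section{Analytic method}

In Landau-Zener systems with finitely many levels, the survival amplitudes of the levels of extreme slope follow from a continuation to complex time \cite{BE,Shytov,Sinitsyn}. We use this idea. The known formulas cannot be applied directly, because the eigenvectors of $\alpha_z$ violate Eq.~(\ref{bc}) unless they vanish on the wall, and because $H$ is unbounded in both directions. We therefore construct the modes by Cook's method \cite{Cook} along horizontal lines in the complex $t$ plane. In this section $\Omega$ is a smooth bounded domain or an interval.

Let $\phi_n$ be an orthonormal basis of two-spinors with
\begin{equation}
(m^2-\Delta)\phi_n=\lambda_n\phi_n\;,\qquad \phi_n|_{\partial\Omega}=0\;,
\end{equation}
and put $\nu_n=\lambda_n/2F$. The substitution $\psi=e^{iFt^2/2}\xi$ gives
\begin{equation}
i\dot\xi=K(t)\,\xi\;,\qquad K=H_0+Ft\,(1+\alpha_z)\;.
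\label{K}
\end{equation}
For each $n$ we define the trial functions
\begin{equation}
\Phi_\pm=(\pm t)^{i\nu_n}\left[\binom{0}{\phi_n}+\frac1t\binom{a_1}{b_1}+\frac1{t^2}\binom{a_2}{b_2}\right],
\end{equation}
with the principal branch of the power and
\begin{equation}
a_1=-\frac{G^\dagger\phi_n}{2F}\;,\qquad a_2=-\frac{G^\dagger b_1}{2F}\;.
\label{a12}
\end{equation}
Here $b_1$ and $b_2$ are any smooth spinors with $b_j=\sigma_Na_j$ on $\partial\Omega$, so $\Phi_\pm$ obeys Eq.~(\ref{bc}) exactly.

In the upper component of Eq.~(\ref{K}), the orders $t^0$ and $t^{-1}$ cancel by Eq.~(\ref{a12}). In the lower component, the order $t^{-1}$ cancels because $Ga_1=-\nu_n\phi_n$. Hence
\begin{equation}
\|(i\partial_t-K)\Phi_\pm\|\le C/|t|^{2}
\label{res}
\end{equation}
for large real or complex $t$.

Let $V(t,t')$ be the propagator of Eq.~(\ref{K}) along a horizontal line. At fixed $t-t'$ it is an entire function of $t$, since $t$ multiplies a bounded operator and the Dyson series converges. Along such a line
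\begin{equation}
\frac{d\|\xi\|^2}{d\,\mathrm{Re}\,t}=2F\,\mathrm{Im}\,t\;\langle\xi,(1+\alpha_z)\xi\rangle\;.
\end{equation}
Thus $\|V\|\le1$ for forward propagation in the lower half-plane and for backward propagation in the upper one. By Duhamel's formula and Eq.~(\ref{res}), the limits
\begin{align}
\xi_n^{\rm in}(t)&=\lim_{T\to\infty}V(t,t-T)\,\Phi_-(t-T)\;,\\
\xi_n^{\rm out}(t)&=\lim_{T\to\infty}V(t,t+T)\,\Phi_+(t+T)
\end{align}
exist locally uniformly in the closed lower and upper half-plane, respectively. They are analytic in the interior, and on the real axis they are the in and out modes. Integrating Eq.~(\ref{res}) over a whole horizontal line shows that they differ from $\Phi_-$ and $\Phi_+$ by at most $\pi C/|\mathrm{Im}\,t|$ at large $|\mathrm{Im}\,t|$.

Now consider $S_{nn'}=\langle\xi_n^{\rm out}(\bar t),\xi_{n'}^{\rm in}(t)\rangle$. It is analytic in the lower half-plane and continuous up to the real axis, where it is constant by unitarity. It is therefore constant everywhere, and we may evaluate it at $t=-iT$ with $T\to\infty$. Both prefactors become $(iT)^{i\nu}=T^{i\nu}e^{-\pi\nu/2}$, so
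\begin{equation}
S_{nn'}=\delta_{nn'}\,e^{-\pi\lambda_n/2F}\;.
\label{S}
\end{equation}

We call these solutions $b$ modes. The $a$ modes are constructed from $\psi=e^{-iFt^2/2}\xi$ and the leading term $(\pm t)^{-i\nu_n}(\phi_n,0)$. In that case $b_1=G\phi_n/2F$ and $b_2=Ga_1/2F$, and the $a_j$ are chosen to satisfy Eq.~(\ref{bc}). The two half-planes exchange roles, and the result is again Eq.~(\ref{S}).

The $a$ and $b$ in-modes together are complete. To show this, set $F=1$ and suppose that a normalized solution $\psi(t)$ is orthogonal to all of them. Then it tends weakly to zero as $t\to-\infty$. For $t<0$ and $u\ge1$ define
\begin{equation}
W(t,u)=u\,\langle\psi,\eta\rangle\;,\qquad \eta=(\Lambda+u)^{-1}\psi\;.
\end{equation}
The operator $(\Lambda+u)^{-1}$ is bounded above by the compact operator $(H_0^2+u)^{-1}$, so $W(-\infty,u)=0$. Since $\Lambda$ commutes with $H$, only its explicit time dependence contributes to the derivative, and $\partial_tW=u\oint|\eta|^2$.

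Let $h$ solve $(m^2+u-\Delta)h=0$ with the boundary values of $\eta$. Then $\eta-h$ vanishes on the wall and is orthogonal to $h$ in the form $\Lambda+u$. By Eq.~(\ref{form}),
\begin{equation}
|t|\oint|\eta|^2\le\langle h,(\Lambda+u)h\rangle=\langle h,\psi\rangle\le\|h\|\;.
\end{equation}
The standard boundary-layer estimate $\|h\|^2\le Cu^{-1/2}\oint|h|^2$ now gives $\partial_tW\le C\sqrt u/t^2$. Hence $W\le C\sqrt u/|t|$, and $W(t,|t|)\to0$. On the other hand, Eq.~(\ref{form}) shows that $\Lambda/|t|$ decreases as $t\to-\infty$. The positive quantity $W(t,|t|)=\langle\psi,(\Lambda/|t|+1)^{-1}\psi\rangle$ must then increase, which is a contradiction.

The $a$ modes have energy $\omega\simeq Ft$ and the $b$ modes have $\omega\simeq-Ft$. In the initial vacuum all $a$ in-modes are filled and all $b$ in-modes are empty. By Eq.~(\ref{S}), the $n$th $a$ out-mode contains a particle with probability
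\begin{equation}
f_n=e^{-\pi\lambda_n/F}\;,
\label{fn}
\end{equation}
and the $n$th $b$ out-mode contains a hole with the same probability. The number of interior particles is thus
\begin{equation}
\mathcal N_{\rm int}=2e^{-sm^2}Z(s)\;,\qquad Z(s)=\Tr e^{s\Delta_D}\;,
\label{int}
\end{equation}
where $\Delta_D$ is the scalar Dirichlet Laplacian of $\Omega$. This holds for every mass, field strength and shape. Note that the $\lambda_n$ are not the squared transverse masses at the moment of creation, $q=0$.

It remains to count the edge states. Below we meet sectors with one or two edge levels, in which all other levels approach the interior modes as $t\to+\infty$. In such a sector the edge and interior out-modes are also complete. Let $Q$ project on the interior levels at late times, and define $W$ with $Q(\Lambda+u)^{-1}$. The edge levels are separated from the others by a gap of order $t$, so $\|\dot Q\|=O(t^{-1})$. For a normalized solution orthogonal to the edge out-modes, the adiabatic theorem gives $\|(1-Q)\psi\|=O(t^{-2})$. The boundary term in $\partial_tW$ is positive, so $\partial_tW\ge-O(t^{-3})$ uniformly in $u$. At a late time and for large $u$, $W$ is close to one, and it remains so afterwards. Orthogonality to the interior out-modes would instead imply $W\to0$.

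Suppose now that a sector has a single edge level of negative energy, and that no level ever crosses zero. Charge conservation requires equal numbers of particles and holes. The probability of a hole in the edge level is then
\begin{equation}
f_e=\sum_{a\ \rm modes}e^{-s\lambda_n}-\sum_{b\ \rm modes}e^{-s\lambda_n}\;,
\label{charge}
\end{equation}
and the first sum is the total number of pairs in the sector.

\section{Spectra of the flux plane}

Let $\Omega$ be the strip $0<x<L=2R$. The momentum $p_y$ is conserved, and we write
\begin{equation}
m+i\sigma_yp_y=\mu\,e^{i\theta\sigma_y}\;,\qquad \mu=m_\perp=\sqrt{m^2+p_y^2}\;.
\end{equation}
The substitutions $a\to e^{-i\theta\sigma_y/2}a$ and $b\to e^{i\theta\sigma_y/2}b$ preserve Eq.~(\ref{bc}) and turn $G$ into $\mu+\sigma_x\partial_x$. The spin sectors $\sigma_x=\pm1$ are mirror images of each other. For $\sigma_x=+1$,
\begin{equation}
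G=\mu+\partial_x\;,\quad b(0)=-a(0)\;,\quad b(L)=a(L)\;.
\end{equation}

The instantaneous eigenfunctions have $a+b\propto\sin px$ and $a-b\propto q\sin px-p\cos px$. The levels are therefore given by
\begin{equation}
q=p\cot pL\;,\qquad \omega=\pm\sqrt{\mu^2+q^2+p^2}\;.
\end{equation}
As $q\to+\infty$ the real roots tend to $n\pi/L$, and exactly one root is imaginary. It gives two edge levels. Up to exponentially small terms they are
\begin{equation}
\psi_e=\sqrt q\,e^{-qx}\,(1,-1)\;,\qquad \omega=-\mu\;,
\label{edge}
\end{equation}
and a state with $\omega=+\mu$ at the opposite wall. Their energies do not depend on $q$, so the field does not accelerate these particles. The number of pairs in the sector equals the number of holes,
\begin{equation}
\sum_{n\ge1}e^{-s(\mu^2+n^2\pi^2/L^2)}+f_e\;,
\label{sector}
\end{equation}
where $f_e$ is the hole probability of the state (\ref{edge}). By charge conservation, $f_e$ is also the particle probability of the other edge state.

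For $L\to\infty$, $f_e$ is unchanged if the condition at the far wall is replaced by $b(L)=0$. Indeed, at $t=L/4$ the edge out-mode of either problem is given by Eq.~(\ref{edge}) cut off at $x=L/4$, up to a phase and a vanishing error. By causality it stays within $x<3L/4$ when it is propagated back to $t=-L/4$. The earlier evolution is adiabatic, so $f_e$ is its positive-energy weight at that time. Because of the gap $|q|=FL/4$, the projector on positive energies has range $1/|q|$ and is insensitive to the far wall.

The method of Section 3 applies to this auxiliary problem, since the new wall contributes nothing to the boundary term in Eq.~(\ref{form}). We choose the free spinors in the trial functions to vanish near $x=L$. The $b$ modes still require $\phi_n(L)=0$. The $a$ modes require $b_1(L)=0$, that is, $(\mu+\partial_x)\phi_n(L)=0$. Their wave numbers satisfy
\begin{equation}
p_nL+\arctan(p_n/\mu)=n\pi\;,\qquad n\ge1\;.
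\label{pn}
\end{equation}

We must check the conditions for Eq.~(\ref{charge}). With $b=\sin p(L-x)$ and $\lambda=\mu^2+p^2$, the instantaneous levels obey
\begin{equation}
\omega-q=-g\;,\quad \omega+q=-\lambda/g\;,\quad g=\mu+p\cot pL\;.
\end{equation}
As $q\to+\infty$ they approach the zeros of $g$ ($a$ modes) or its poles ($b$ modes). The only other branch has $p=i\kappa$ with $\kappa\simeq q$ and $\omega\to-\mu$. A level at $\omega=0$ would need $g^2=-\lambda$. This is impossible for real $p$, and also for $p=i\kappa$, where $g>\kappa$.

Eq.~(\ref{charge}) therefore applies. By Eq.~(\ref{pn}), the wave numbers in its two sums differ by $\arctan(p_n/\mu)/L$. For $L\to\infty$ the difference of the sums becomes a Riemann integral, and an integration by parts gives
\begin{equation}
f_e=\frac{\mu}{\pi}\int_0^\infty\! dp\,\frac{e^{-s(\mu^2+p^2)}}{\mu^2+p^2}
=\frac12\erfc\left(\mu\sqrt{\frac{\pi}{F}}\right).
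\label{erfc}
\end{equation}
This is the transverse spectrum of the particles bound to a flat edge. For $m=0$ it depends only on $p_y/\sqrt F$ and has a cusp of height $1/2$ at $p_y=0$. The scaling, the sharp peak and its height agree with the numerical findings of Ref.~\cite{UMR}, whose continuum limit Eq.~(\ref{erfc}) solves.

We now add the two contributions in Eq.~(\ref{sector}). Poisson summation gives
\begin{equation}
\sum_{n\ge1}e^{-sn^2\pi^2/L^2}=\frac{L}{2\sqrt{\pi s}}-\frac12\;,
\end{equation}
up to terms exponentially small in $L^2/s$. We multiply by two for spin and integrate with $dp_y/2\pi$. The limit $L\to\infty$ may be taken under the integral, because the adiabatic estimate bounds $f_e$ by $O(F^2/\mu^4)$ at large $\mu$. The rate per unit area of the plane becomes
\begin{equation}
\Gamma=2R\,\Gamma_0+2\Gamma_s+o(1)\;,\qquad R\to\infty\;.
\label{plane}
\end{equation}
The volume term is exactly Eq.~(\ref{G0}), and each wall contributes
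\begin{equation}
\Gamma_s=\frac{F}{8\pi^2}\int_{-\infty}^{\infty}dp_y\left[\erfc(\mu\sqrt s)-e^{-s\mu^2}\right].
\label{Gs}
\end{equation}
Since $\erfc(x)<e^{-x^2}$ for $x>0$, the integrand is negative at every $\mu>0$. The particles bound to the edge never compensate for those missing from the interior.

To evaluate Eq.~(\ref{Gs}), put $\zeta=\pi m^2/2F$. Differentiating with respect to $m^2$ and substituting $p_y=m\sinh\vartheta$ gives
\begin{equation}
\partial_{m^2}\int dp_y\erfc(\mu\sqrt s)=-\sqrt{s/\pi}\;e^{-\zeta}K_0(\zeta)\;.
\end{equation}
The function $\zeta e^{-\zeta}(K_1-K_0)$ has derivative $-e^{-\zeta}K_0$ and vanishes at infinity. We obtain
\begin{align}
\Gamma_s&=-\frac{F^{3/2}}{8\pi^2}\,e^{-\pi m^2/F}\,[1-\rho(\zeta)]\;,\label{main}\\
\rho(\zeta)&=\frac2\pi\,\zeta e^{\zeta}\,[K_1(\zeta)-K_0(\zeta)]\;.
\end{align}
Here $\rho$ is a Gaussian average of the decreasing function $e^{x^2}\erfc(x)$ at $x=\mu\sqrt s$. It falls from $2/\pi$ at $m=0$ to zero in weak fields.

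The plane thus produces pairs like a homogeneous one of smaller half-width $R-d$, where
\begin{equation}
d=\frac{\pi}{2\sqrt F}\,(1-\rho)\;.
\end{equation}
At the peak field $F=m^2/2$ used in Ref.~\cite{BVSL}, $d$ is about $1.8$ Compton wavelengths. By Eq.~(\ref{yield}), the surface part of the yield is proportional to $\tau$ and independent of $R$, as found there. Its sign, however, is the opposite.

\section{Spectra of the cylindrical tube}

Let $\Omega$ be a disk of radius $R$, and let $m=0$, as appropriate for light quarks. Chirality and angular momentum are then conserved. Consider the sector
\begin{equation}
a=\binom{A(r)e^{il\varphi}}{0}\;,\qquad b=\binom{0}{B(r)e^{i(l+1)\varphi}}\;,
\end{equation}
with $l\ge0$. The operator $G$ acts on $A$ as $\partial_r-l/r$, and Eq.~(\ref{bc}) reads $B(R)=A(R)$. For $A=J_l(pr)$ the levels satisfy
\begin{equation}
\omega+q=-g\;,\quad \omega-q=-\frac{p^2}{g}\;,\quad g=p\,\frac{J_{l+1}(pR)}{J_l(pR)}\;.
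\end{equation}
As $q\to+\infty$ they approach the zeros of $J_l$ ($a$ modes) or of $J_{l+1}$ ($b$ modes). The only other branch has $p=i\kappa$ and
\begin{equation}
\omega=\frac\kappa2\left[\frac{I_{l+1}(\kappa R)}{I_l(\kappa R)}-\frac{I_l(\kappa R)}{I_{l+1}(\kappa R)}\right]\to-\frac{l+\frac12}{R}\;.
\end{equation}
No level crosses zero, because $J_l^2+J_{l+1}^2>0$, $I_{l+1}<I_l$, and $\omega=-(l+1)/R$ at $p=0$.

Eq.~(\ref{charge}) now applies at every radius. Let $j_{l,n}$ be the positive zeros of $J_l$ and define
\begin{equation}
\Theta_l=\sum_{n\ge1}e^{-s j_{l,n}^2/R^2}\;.
\end{equation}
The sector contains $\Theta_l$ pairs, and the angular momentum spectrum of the edge is
\begin{equation}
f_e(l)=\Theta_l-\Theta_{l+1}\;.
\label{fl}
\end{equation}

The sector $-l-1$ has $a$ and $b$ exchanged and an edge level of positive energy. It gives the same numbers, with particles and holes exchanged. The other chirality follows from the reflection $y\to-y$. Hence $\mathcal N=4\sum_{l\ge0}\Theta_l$, and the complete rate per unit length is
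\begin{equation}
\Gamma=\frac{2F}{\pi}\sum_{l\ge0}\sum_{n\ge1}\exp\left(-\frac{\pi j_{l,n}^2}{FR^2}\right).
\label{cyl}
\end{equation}

By Eq.~(\ref{S}), the density matrix of the modes counted here is diagonal. The state is Gaussian, so these modes are excited independently. The vacuum decay rate therefore follows from Eq.~(\ref{cyl}) by replacing each exponential $f$ with $-\ln(1-f)$.

The rate (\ref{cyl}) is below the homogeneous value $\pi R^2\Gamma_0$ at every radius. In units with $R=1$ we have to show that $\mathcal N=2Z+2\Theta_0<1/2s$. Following Kac \cite{Kac}, we bound the heat kernel at distance $\ell$ from the boundary by that of the tangent half-plane, $(1-e^{-\ell^2/s})/4\pi s$. This gives
\begin{align}
Z&\le\frac1{4s}-\frac1{2s}\int_0^1(1-\ell)\,e^{-\ell^2/s}d\ell\nonumber\\
&\le\frac1{4s}-\frac{\sqrt\pi}{4\sqrt s}+\frac14\;,
\end{align}
where the integral was extended to infinity in the second step. From $j_{0,n}>(n-\frac12)\pi$ and Poisson summation we also have $\Theta_0<1/(2\sqrt{\pi s})$. Thus
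\begin{equation}
\mathcal N<\frac1{2s}-\frac{\pi-2}{2\sqrt{\pi s}}+\frac12\;,
\end{equation}
which proves the inequality for $s\le(\pi-2)^2/\pi\approx0.41$. For $s\ge j_{0,1}^{-2}\approx0.17$ every term of $s\mathcal N$ decreases with $s$, so the inequality extends to all $s$.

For a wide tube we use the expansion $Z=1/4s-\sqrt\pi/(4\sqrt s)+1/3+o(1)$ of Ref.~\cite{SW}. From $j_{0,n}=(n-\frac14)\pi+O(1/n)$ we get $\Theta_0=1/(2\sqrt{\pi s})-1/4+o(1)$. Restoring $R$,
\begin{equation}
\Gamma=\pi R^2\,\Gamma_0-2\pi R\,\frac{F^{3/2}}{8\pi^2}\left(1-\frac2\pi\right)+\frac{F}{12\pi}+o(1)\;.
\end{equation}
The second term is the perimeter times Eq.~(\ref{main}) at $m=0$. This checks Section 4, since no auxiliary wall was used here.

For a thin tube the rate is proportional to $\exp[-\pi(2.405)^2/FR^2]$. In the MIT bag \cite{Schonfeld,PavelBrink} the corresponding constant is the first root of $J_0=J_1$, which is $1.435$. The tunneling exponent with the induced magnetic wall is thus about $2.8$ times larger.

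Finally, the sum of Eq.~(\ref{fl}) over all sectors telescopes to $4\Theta_0$. Of the $2\mathcal N$ particles and antiparticles, the fraction bound to the edge is
\begin{equation}
\frac{\Theta_0}{2\sum_{l\ge0}\Theta_l}<\frac12\;.
\end{equation}
The bound is approached for $FR^2\to0$, where each pair has one member in the interior and one on the edge.

\section{Summary}

We calculated pair production in a flux tube with a sharp edge, keeping the induced magnetic field. In a long pulse this field confines the fermions while the pairs are created. The interior spectrum is given by the Dirichlet eigenvalues of the cross-section, Eq.~(\ref{fn}), and the spectrum at a flat edge by Eq.~(\ref{erfc}). They yield the surface term (\ref{main}), which is negative for all masses and fields. For massless fermions in a cylinder, Eq.~(\ref{cyl}) gives the rate at every radius. In both cases homogeneous models overestimate the yield.

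These results describe the part of the yield that is linear in the pulse width. The reduction in Section 2 rests on the usual adiabatic estimates, and the subsequent solution involves no expansion in the field strength. We have not treated short pulses or edges of finite thickness, so the specific parameter values simulated in Ref.~\cite{BVSL} lie outside our limit. Back-reaction is neglected. For a narrow plane or a massive cylinder, Eq.~(\ref{fn}) still holds, but each sector has two edge levels and charge conservation does not determine their occupation.

\end{document}
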